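\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bo}{\mathbf o}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\pv}{p_{\mathrm{conn}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

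\begin{document}

\title{Haagerup Property and Sharp Connectivity Decay in Invariant Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee and Recke proved that a finitely generated group $\Gamma$ has the Haagerup property exactly when its Cayley graph carries invariant percolations with marginals close to $1$ and two-point function vanishing at infinity. Given a conditionally negative definite function $\psi$, they obtain the decay $\exp(-c\sqrt\psi)$. We improve this to $\exp(-c\psi)$, which is optimal, and prove an exact converse: a symmetric function $\rho$ lies below a conditionally negative definite function if and only if the decay $\exp(-c\rho)$ can be achieved, in a dimension-free form, on all strong powers of the Cayley graph. This gives a percolation formula for the equivariant Hilbert compression exponent.

We also answer two questions of Mukherjee and Recke. The equivariant $L^1$-compression exponent is characterized by invariant percolation, in the form they predicted. Their sufficient condition for the Haagerup property in terms of Bernoulli percolation is not necessary: it forces Ozawa's property (S), and fails for $\F_2\times\Z$.
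\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\Gamma$ is an infinite group with identity $o$ and a finite symmetric generating set $S\not\ni o$. We write $\cG$ for the right Cayley graph and $|g|$ for the word length. An \emph{invariant percolation} on a Cayley graph is a random set $\omega$ of open edges whose law is preserved by left translations. It has \emph{marginals at least $\alpha$} if each edge is open with probability at least $\alpha$. Its \emph{two-point function} is $\tau(g,h)=\P[g\leftrightarrow h]$.

Benjamini, Lyons, Peres and Schramm \cite{BLPS} showed that marginals close to $1$ are compatible with finite clusters precisely when $\Gamma$ is amenable. Mukherjee and Recke found the counterpart for the \emph{Haagerup property}, that is, the existence of a proper conditionally negative definite function on $\Gamma$.

\begin{oldtheorem}[{\cite[Theorem 1.1]{MR23}}]\label{thm-MR}
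The group $\Gamma$ has the Haagerup property if and only if, for each $\alpha<1$, some invariant percolation on $\cG$ satisfies $\E[\deg_\omega(o)]>\alpha\deg(o)$ and $\tau(o,g)\to0$ as $|g|\to\infty$.
\end{oldtheorem}

Their proof deletes the edges cut by a Poisson process of walls, and it comes with a rate. If $\psi$ is conditionally negative definite and $\psi\le1$ on $S$, then \cite[Lemma 3.6]{MR23} provides marginals at least $\alpha$ and
\begin{equation}\label{eq-MR}
\tau(o,g)\le\exp\big(-(1-\alpha)\sqrt{\psi(g)}\big).
\end{equation}
In the other direction, the decay of $\tau$ was known to determine the non-equivariant $L^1$-compression exponent \cite{MR24}. For equivariant compression, the available converse loses half of the exponent, see \cite[Section 5.4]{MR23}.

\subsection{Outline of the Results.}
\begin{itemize}
\item[(A)] We replace Theorem \ref{thm-MR} by an equivalence that keeps track of the rate and loses only constants (Theorem \ref{thm-main}). In particular, the square root in \eqref{eq-MR} disappears. One consequence is exponential decay with large marginals for all co-compact complex hyperbolic lattices (Corollary \ref{cor-complex}).
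\item[(B)] We express the equivariant Hilbert and $L^1$-compression exponents through a correlation length (Theorem \ref{thm-exponents}). This answers \cite[Question 5.6]{MR23} and treats the case $p=2$ of \cite[Problem 5.8]{MR23}.
\item[(C)] We show that Theorem \ref{thm-MR} cannot be realized by Bernoulli percolation on an invariant connected subgraph in general (Theorem \ref{thm-Bernoulli}). This answers the first part of \cite[Question 5.9]{MR23} in the negative.
\end{itemize}

\subsection{The Haagerup Property with an Exact Rate.}
For $N\ge1$, the \emph{strong power} $\cG_N$ is the Cayley graph of $\Gamma^N$ with generating set $(S\cup\{o\})^N\setminus\{\bo\}$, where $\bo=(o,\dots,o)$. Thus $\cG_1=\cG$, and $\bg=(g_1,\dots,g_N)$ has word length $|\bg|=\max_i|g_i|$. On $\cG_N$, invariance always refers to $\Gamma^N$. For a function $\rho$ on $\Gamma$, put
\[
\overline\rho(\bg)=\frac1N\sum_{i=1}^N\rho(g_i).
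\]

\begin{theorem}[\textbf{Percolation and the Growth of Hilbert Space Actions}]\label{thm-main}
Let $\rho\colon\Gamma\to[0,\infty)$ satisfy $\rho(o)=0$ and $\rho(g^{-1})=\rho(g)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a conditionally negative definite function $\psi$ on $\Gamma$ with $\psi\ge\rho$.
\item[(ii)] There is $c>0$ such that, for all $N\ge1$ and $\alpha\in(0,1)$, some invariant percolation on $\cG_N$ has marginals at least $\alpha$ and
\begin{equation}\label{eq-main}
\tau(\bo,\bg)\le\exp\big(-c(1-\alpha)^2\,\overline\rho(\bg)\big)\qquad\text{for all }\bg\in\Gamma^N.
\end{equation}
\item[(iii)] There are $0<\beta<\alpha<1$ and $R>0$ such that, for infinitely many $N$, some invariant percolation on $\cG_N$ has $\E[\deg_\omega(\bo)]\ge\alpha\deg(\bo)$ and
\[
\tau(\bo,\bg)\le\beta\qquad\text{whenever }\overline\rho(\bg)\ge R.
\]
\end{enumerate}
\end{theorem}

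Condition (i) says that $\Gamma$ has an affine isometric action on a Hilbert space with $\|g\cdot0\|^2\ge\rho(g)$. Condition (iii) asks for neither large marginals nor decay to zero. So any gap between $\alpha$ and $\beta$ that is uniform in $N$ improves automatically to \eqref{eq-main}.

For the Haagerup property, both directions of Theorem \ref{thm-MR} are sharpened as follows.

\begin{cor}[\textbf{The Haagerup Property}]\label{cor-Haagerup}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\psi$ be conditionally negative definite with $\psi\le1$ on $S$. For each $\alpha\in(0,1)$, some invariant percolation on $\cG$ has marginals at least $\alpha$ and
\[
\tau(o,g)\le\exp\big(-\tfrac18(1-\alpha)^2\psi(g)\big)\qquad\text{for all }g\in\Gamma.
\]
\item[(b)] Fix any $0<\beta<\alpha<1$. Then $\Gamma$ has the Haagerup property if and only if every $\cG_N$ carries an invariant percolation with $\E[\deg_\omega(\bo)]\ge\alpha\deg(\bo)$ and $\limsup_{|\bg|\to\infty}\tau(\bo,\bg)\le\beta$.
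\end{enumerate}
\end{cor}

\begin{remark}[\textbf{Comparison with Theorem \ref{thm-MR}}]
With $x=(1-\alpha)\sqrt{\psi(g)}$, part (a) replaces the tail $\e^{-x}$ of \eqref{eq-MR} by $\e^{-x^2/8}$. Neither the power of $\psi$ nor that of $1-\alpha$ can be improved (Section \ref{sec-optimal}). The percolation condition in Theorem \ref{thm-MR} directly implies the one in (b). Indeed, take $N$ independent copies of a percolation with marginals at least $\alpha^{1/N}$ and vanishing two-point function, and open an edge of $\cG_N$ when each moving coordinate crosses an open edge.
\end{remark}

\subsection{Correlation Length and Equivariant Compression.}
The \emph{equivariant $L^p$-compression exponent} $\alpha_p^\#(\Gamma)$ is the supremum of all $a\ge0$ for which there are an affine isometric action of $\Gamma$ on an $L^p$-space and $c>0$ with $\|g\cdot0\|\ge c|g|^a$ for all $g\ne o$.

For $\eps\in(0,\frac12)$, define the \emph{correlation length} $L(N,\eps)$ as the least integer $r\ge1$ such that some invariant percolation on $\cG_N$ has marginals at least $1-\eps$ and $\tau(\bo,\bg)\le\frac12$ for all $|\bg|\ge r$. If there is no such $r$, put $L(N,\eps)=\infty$; the quotients below are then $0$. Note that $L(N,\eps)\ge2$.

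\begin{theorem}[\textbf{Percolation Formulas for Compression Exponents}]\label{thm-exponents}
For every $\eps_0\in(0,\frac12)$,
\[
\alpha_1^\#(\Gamma)=\liminf_{\eps\to0}\frac{\log(1/\eps)}{\log L(1,\eps)},
\qquad
\alpha_2^\#(\Gamma)=\liminf_{N\to\infty}\frac{\log\sqrt N}{\log L(N,\eps_0)}.
\]
\end{theorem}

Mukherjee and Recke proposed a specific two-sided bound on $\tau$ as a characterization of $\alpha_1^\#$. Theorem \ref{thm-walls} confirms this too, for arbitrary compression functions.

\subsection{An Obstruction for Bernoulli Percolation.}
For a connected graph $\cH$, let $\pv(\cH)$ be the supremum of all $p$ for which the two-point function of $p$-Bernoulli bond percolation on $\cH$ tends to zero uniformly as the distance grows. By \cite[Theorem 3.9]{MR23}, $\Gamma$ has the Haagerup property if $\cG$ has an invariant random connected spanning subgraph $\cH$ with $\pv(\cH)=1$ almost surely. The converse was left open there.

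\begin{theorem}[\textbf{Bernoulli Percolation on Invariant Subgraphs}]\label{thm-Bernoulli}
Let $\cH$ be an invariant random connected spanning subgraph of $\cG$. Let $\tau_p$ be the two-point function of $p$-Bernoulli bond percolation on $\cH$, averaged over $\cH$.
\begin{enumerate}
\item[(a)] Suppose that $\tau_p(o,\cdot)$ vanishes at infinity for every $p<1$, as it does when $\pv(\cH)=1$ almost surely. Then there is a map $\eta\colon\Gamma\to\operatorname{Prob}(\Gamma)$ such that
\begin{equation}\label{eq-S}
\lim_{|g|\to\infty}\|\eta(sgt)-s\,\eta(g)\|_1=0\qquad\text{for all }s,t\in\Gamma.
\end{equation}
Consequently, every infinite subgroup of $\Gamma$ has an amenable centralizer.
\item[(b)] If $\Gamma$ has an infinite normal subgroup with non-amenable centralizer, then $\inf_{g\in\Gamma}\tau_p(o,g)\to1$ as $p\to1$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq-S} is Ozawa's property (S). Together with exactness it defines bi-exactness, see \cite[Chapter 15]{BO}. The groups $\F_2\times\Z$ and $\F_2\times\F_2$ have the Haagerup property and fall under (b). So in none of their Cayley graphs does the criterion of \cite{MR23} hold. Part (b) also shows that uniform convergence $\tau_p\to1$ for all such $\cH$, a consequence of property (T) used in \cite[Proposition 4.5]{MR23}, does not characterize property (T).

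\subsection{Ideas of the Proofs and Related Work.}
To obtain \eqref{eq-main}, we let a Poisson process of Gaussian fields with drift compete for the vertices, and open an edge when the same field is maximal at both endpoints. The maximum is a Brown--Resnick process, whose stationarity is due to Kabluchko, Schlather and de Haan \cite{KSH}. The resulting tessellations of $\Z^d$ and $\R^d$ were studied by Dombry and Kabluchko \cite{DK}. Estimates for the probability of sharing a cell appear there and in work of Stoev \cite{St}. Section \ref{sec-construction} adapts these tools to an arbitrary conditionally negative definite kernel.

The main new step is the converse, Proposition \ref{prop-converse}. A typical edge of $\cG_N$ moves a positive fraction of the coordinates. If it is open with probability $\alpha$, then a definite part of the vector representing $\tau$ has bounded Dirichlet energy, \emph{summed over all $N$ coordinates}. A spectral projection isolates this part, and we test it on sparse random elements of $\Gamma^N$. Passing to powers in order to detect finer geometry has precedents in Banach space theory \cite{Ka} and in parallel repetition \cite{BHH}.

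For $L^1$, we start from the observation of \cite{MR24} that $1-\tau$ is an $L^1$-kernel. We keep equivariance by taking limits of invariant measures on cuts rather than limits of kernels. Theorem \ref{thm-Bernoulli} rests on the sprinkling argument of H\"aggstr\"om and Peres \cite{HP}, which we use to attach a finite set to a pair of clusters. The use of commuting subgroups in part (b) is inspired by results of Peres \cite{Pe} and Gaboriau and Tucker-Drob \cite{GT} on the full Cayley graph.

\subsection{Organization of the Article.}
Section \ref{sec-prelim} lists the known facts we use. Theorem \ref{thm-main} and Corollary \ref{cor-Haagerup} are proved in Section \ref{sec-main}, Theorem \ref{thm-exponents} in Section \ref{sec-compression}, and Theorem \ref{thm-Bernoulli} in Section \ref{sec-Bernoulli}. Section \ref{sec-examples} contains examples and questions.

\section{Preliminaries}\label{sec-prelim}

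\subsection{Positive and Negative Definiteness.}
A kernel $\psi$ on a set $V$ is \emph{conditionally negative definite} if $\psi(u,v)=\|f(u)-f(v)\|^2$ for some map $f$ from $V$ to a Hilbert space. A function $\psi$ on $\Gamma$ is conditionally negative definite if the kernel $\psi(g^{-1}h)$ is. These are exactly the functions $\|g\cdot0\|^2$ of affine isometric actions on Hilbert spaces. They form a convex cone that is closed under pointwise limits and contains $\one_{\Gamma\setminus\{o\}}$, see \cite[Section 2.10 and Appendix C]{BHV}. By the triangle inequality,
\begin{equation}\label{eq-quadratic}
\psi(g)\le|g|^2\max_{s\in S}\psi(s).
\end{equation}

Two-point functions are positive definite \cite{AN}, because $\sum_{u,v}\overline{a_u}a_v\tau(u,v)$ is the expectation of $\sum_C|\sum_{v\in C}a_v|^2$, where $C$ runs over the clusters. For an invariant percolation, the GNS construction therefore gives a unitary representation $\pi$ and a unit vector $\xi$ with $\tau(o,g)=\langle\pi(g)\xi,\xi\rangle$.

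\subsection{Measured Walls.}
A \emph{wall} of a set $X$ is a partition of $X$ into two parts. Suppose that $\Gamma$ acts on $X$ and preserves a measure $\mu$ on a family of walls, and that the walls separating any two given points have finite measure. For $x_0\in X$, we call
\[
w(g)=\mu\{\text{walls separating $x_0$ from $gx_0$}\}
\]
a \emph{wall function}. We need two facts.
\begin{enumerate}
\item[(W1)] The wall functions are exactly the functions $\|g\cdot0\|$ of affine isometric actions on $L^1$-spaces \cite{CDH}; see also \cite[Section 7]{CSV}. By taking $\ell^1$-sums, any pointwise finite series of wall functions with non-negative coefficients is a wall function.
\item[(W2)] Let $w$ be a wall function, $w_S=\max_Sw$ and $t\in(0,1)$. Then some invariant percolation on $\cG$ has marginals at least $\e^{-tw_S}$ and $\e^{-tw_S|g|}\le\tau(o,g)\le\e^{-tw(g)}$ for all $g$ \cite[Theorem 3.7 and its proof]{MR23}.
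\end{enumerate}

\section{Haagerup Property and the Exact Rate of Decay}\label{sec-main}

\subsection{From Kernels to Percolations.}\label{sec-construction}

\begin{prop}[\textbf{Gaussian Decay}]\label{prop-construction}
Let $\psi$ be a conditionally negative definite kernel on the vertex set $V$ of a countable graph. There is a bond percolation, invariant under all graph automorphisms preserving $\psi$, such that each edge $[u,v]$ is closed with probability at most $\sqrt{\psi(u,v)}$ and
\[
\tau(u,v)\le\e^{-\psi(u,v)/8}\qquad\text{for all }u,v\in V.
\]
\end{prop}

\begin{proof}
\emph{Step 1: an invariant measure.} For $u\in V$, let $(X^u_v)_{v\in V}$ be the centered Gaussian field with $X^u_u=0$ and $\operatorname{Var}(X^u_v-X^u_{v'})=\psi(v,v')$. It is obtained by applying an isonormal Gaussian process to the vectors $f(v)-f(u)$. Put $Y^u_v=X^u_v-\psi(u,v)/2$, and define a measure $\nu_u$ on $\R^V$ by
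\[
\int F\,d\nu_u=\E\int_\R F(a+Y^u)\,\e^{-a}\,da\qquad(F\ge0\text{ measurable}).
\]
We claim that $\nu_u$ does not depend on $u$. Fix $x\in V$. The substitution $b=a+Y^u_x$ gives
\[
\int F\,d\nu_u=\E\Big[\e^{Y^u_x}\int_\R F(b+Y^u-Y^u_x)\,\e^{-b}\,db\Big].
\]
The factor $\e^{Y^u_x}=\exp(X^u_x-\frac12\operatorname{Var}X^u_x)$ is a probability density. Under the tilted law, $X^u$ is Gaussian with the same covariance, and $X^u_v$ has mean
\[
\operatorname{Cov}(X^u_v,X^u_x)=\tfrac12\big(\psi(u,v)+\psi(u,x)-\psi(x,v)\big).
\]
Hence $Y^u_v-Y^u_x$ has mean $-\psi(x,v)/2$, and the field $Y^u-Y^u_x$ has the law of $Y^x$. This proves $\nu_u=\nu_x$. Call the common measure $\nu$. It is $\sigma$-finite. An automorphism $\gamma$ preserving $\psi$ carries $\nu_u$ to $\nu_{\gamma u}$, so it preserves $\nu$.

\emph{Step 2: the percolation.} Let $\Pi$ be a Poisson process on $\R^V$ with intensity $\nu$. Since $\nu=\nu_v$, the values $(y_v)_{y\in\Pi}$ form a Poisson process on $\R$ with intensity $\e^{-a}da$. So almost surely, for every $v$, there is a unique point $y^{(v)}\in\Pi$ maximizing $y_v$. Open the edge $[u,v]$ if $y^{(u)}=y^{(v)}$. This percolation has the required invariance.

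For arbitrary $u,v\in V$, let $\kappa(u,v)=\P[y^{(u)}=y^{(v)}]$. An edge $[u,v]$ is open with probability $\kappa(u,v)$. Moreover $\tau\le\kappa$, because $v\mapsto y^{(v)}$ is constant on clusters.

\emph{Step 3: estimates.} Put $\sigma^2=\psi(u,v)$ and $Z=Y^u_v$. Then $Z$ is normal with mean $-\sigma^2/2$ and variance $\sigma^2$, and $\E\e^Z=1$. Using $\nu=\nu_u$, we get for $a,z\in\R$
\[
\nu\{y:y_u>a\text{ or }y_v>a+z\}=\e^{-a}\theta(z),\qquad\text{where }\theta(z)=\E\max(1,\e^{Z-z}).
\]
The Mecke equation \cite[Theorem 4.1]{LP} now yields
\[
\kappa(u,v)=\E\int_\R\exp\big(-\e^{-a}\theta(Z)\big)\e^{-a}\,da=\E\frac1{\theta(Z)}.
\]
Let $\Phi$ be the standard normal distribution function, and put
\[
\delta=\E(1-\e^Z)_+=\Phi(\sigma/2)-\Phi(-\sigma/2)\le\sigma/2.
\]
Then $\E\min(1,\e^Z)=1-\delta$ and $\E\max(1,\e^Z)=1+\delta$. Consequently
\[
\max(1,\e^{-z})\le\theta(z)\le(1+\delta)\max(1,\e^{-z}),
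\]
and so
\[
1-\sigma\le\frac{1-\delta}{1+\delta}\le\kappa(u,v)\le\E\min(1,\e^Z)\le\E\e^{Z/2}=\e^{-\sigma^2/8}.\qedhere
\]
\end{proof}

\subsection{From Percolations to Kernels.}
For $g\in\Gamma$ and $q\in(0,\frac12]$, let $\bh^{g,q}$ be a random element of $\Gamma^N$ with independent coordinates. Each coordinate is chosen to be $g$, $g^{-1}$ or $o$ with probabilities $q/2$, $q/2$ and $1-q$.

\begin{prop}[\textbf{Dimension-Free Converse}]\label{prop-converse}
Let $0<\beta<\alpha<1$. There is $C=C(\alpha,\beta,|S|)$ with the following property. For every $N$ and every invariant percolation on $\cG_N$ with $\E[\deg_\omega(\bo)]\ge\alpha\deg(\bo)$, there is a conditionally negative definite function $\psi$ on $\Gamma$ such that
\begin{enumerate}
\item[(a)] $\psi(g)\le C|g|^2$ for all $g\in\Gamma$;
\item[(b)] $\psi(g)\ge1/q$ for all $g\in\Gamma$ and $q\in(0,\frac12]$ with $\E[\tau(\bo,\bh^{g,q})]\le\beta$.
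\end{enumerate}
\end{prop}

\begin{proof}
Write $\tau(\bo,\bg)=\langle\pi(\bg)\xi,\xi\rangle$, where $\pi$ is a unitary representation of $\Gamma^N$ and $\|\xi\|=1$. Let $\pi_i$ be the restriction of $\pi$ to the $i$th factor. With $k=|S|+1$, put
\[
M_i=\frac1k\sum_{s\in S\cup\{o\}}\pi_i(s),\qquad M=M_1\cdots M_N.
\]
The $M_i$ are commuting self-adjoint contractions, and $1+M_i\ge2/k$. The endpoints of an open edge are connected and $\deg(\bo)=k^N-1$, so
\[
\langle M\xi,\xi\rangle\ge k^{-N}\big(1+\E[\deg_\omega(\bo)]\big)\ge\alpha.
\]
Let $\delta=(\alpha-\beta)/2$, let $Q$ be the spectral projection of $M$ for $[\delta,1]$, and let $\zeta=Q\xi$. Since $M\le Q+\delta$,
\begin{equation}\label{eq-mass}
\langle\zeta,\xi\rangle=\|\zeta\|^2\ge\alpha-\delta=\beta+\delta.
\end{equation}
We shall take for $\psi$ a multiple of the conditionally negative definite function
\[
\psi_0(g)=\sum_{i=1}^N\|\pi_i(g)\zeta-\zeta\|^2.
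\]

\emph{Upper bound.} If $x_1,\dots,x_N\in[-1+2/k,1]$ and $\prod_ix_i\ge\delta$, then
\[
\sum_i(1-x_i)\le\frac k2\sum_i(1-x_i^2)\le-\frac k2\log\prod_ix_i^2\le k\log\frac1\delta.
\]
The joint spectral measure of $(M_1,\dots,M_N)$ at $\zeta$ is carried by such points and has mass at most $1$. Therefore
\begin{equation}\label{eq-energy}
\sum_{s\in S}\psi_0(s)=2k\sum_{i=1}^N\langle(1-M_i)\zeta,\zeta\rangle\le2k^2\log\frac1\delta.
\end{equation}

\emph{Lower bound.} Let $g$ and $q$ be as in (b), and put
\[
T_i=1-q+\frac q2\big(\pi_i(g)+\pi_i(g^{-1})\big),\qquad T=T_1\cdots T_N.
\]
The $T_i$ commute with each other, and $0\le T_i\le1$ because $q\le\frac12$. Hence $0\le T\le1$ and $1-T\le\sum_i(1-T_i)$. It follows that
\begin{align*}
\|T\xi\|^2&\le\langle T\xi,\xi\rangle=\E[\tau(\bo,\bh^{g,q})]\le\beta,\\
\|(1-T)\zeta\|^2&\le\sum_i\langle(1-T_i)\zeta,\zeta\rangle=\frac q2\,\psi_0(g).
\end{align*}
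By the Cauchy--Schwarz inequality,
\[
\|\zeta\|^2=\langle(1-T)\zeta,\xi\rangle+\langle\zeta,T\xi\rangle\le\sqrt{q\psi_0(g)/2}+\sqrt\beta\,\|\zeta\|.
\]
With \eqref{eq-mass}, this gives
\[
\sqrt{q\psi_0(g)/2}\ge\lambda:=\sqrt{\beta+\delta}\,\big(\sqrt{\beta+\delta}-\sqrt\beta\big)>0.
\]
So $\psi=\psi_0/(2\lambda^2)$ satisfies (b). It satisfies (a) by \eqref{eq-energy} and \eqref{eq-quadratic}.
\end{proof}

\begin{lemma}\label{lem-scale}
Let $0<\beta<\alpha<1$. There are $C$ and $N_0$, depending only on $\alpha$, $\beta$ and $|S|$, with the following property. Suppose that $N\ge N_0$, and that an invariant percolation on $\cG_N$ has $\E[\deg_\omega(\bo)]\ge\alpha\deg(\bo)$ and $\tau(\bo,\bg)\le\beta$ for $|\bg|\ge r$. Then some conditionally negative definite function $\psi_N$ on $\Gamma$ satisfies $\psi_N(g)\le C|g|^2$ for all $g$, and $\psi_N(g)\ge N$ for $|g|\ge r$.
\end{lemma}

\begin{proof}
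Let $\beta'=(\alpha+\beta)/2$, define $K>0$ by $\e^{-K}=\beta'-\beta$, and put $N_0=2K$ and $q=K/N$. If $|g|\ge r$, then $|\bh^{g,q}|\ge r$ outside an event of probability $(1-q)^N\le\e^{-K}$. Thus $\E[\tau(\bo,\bh^{g,q})]\le\beta'$. Apply Proposition \ref{prop-converse} with $\beta'$ and multiply the resulting function by $K$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor-Haagerup}.}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i)$\Rightarrow$(ii). Choose $B>0$ with $\psi\le B$ on $S$. The kernel
\[
(\bg,\bh)\mapsto B^{-1}(1-\alpha)^2\,\overline\psi(\bg^{-1}\bh)
\]
is conditionally negative definite, $\Gamma^N$-invariant, and at most $(1-\alpha)^2$ on the edges of $\cG_N$. Proposition \ref{prop-construction} gives (ii) with $c=1/(8B)$.

(ii)$\Rightarrow$(iii). Take $\alpha=\frac12$, $\beta=\frac14$ and $R=8/c$.

(iii)$\Rightarrow$(i). Let $\beta'=(\alpha+\beta)/2$. For each $N$ provided by (iii), let $\psi_N$ be given by Proposition \ref{prop-converse} with the parameters $\alpha$ and $\beta'$. By part (a) of that proposition, a subsequence converges pointwise to a conditionally negative definite function $\psi_\infty$.

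Fix $g$ with $\rho(g)\ge4R$ and put $q=2R/\rho(g)\le\frac12$. By the law of large numbers, $\overline\rho(\bh^{g,q})\to q\rho(g)=2R$ in probability as $N\to\infty$. Hence, for all large $N$ under consideration,
\[
\E[\tau(\bo,\bh^{g,q})]\le\beta+\P\big[\overline\rho(\bh^{g,q})<R\big]\le\beta'.
\]
Part (b) gives $\psi_\infty(g)\ge\rho(g)/(2R)$. So $\psi=2R\,\psi_\infty+4R\,\one_{\Gamma\setminus\{o\}}$ dominates $\rho$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Haagerup}]
Part (a) is the case $N=B=1$ of (i)$\Rightarrow$(ii). If $\psi$ is proper on $\Gamma$, then $\overline\psi$ is proper on $\Gamma^N$, so (ii) also gives the ``only if'' part of (b).

For the ``if'' part, apply Lemma \ref{lem-scale} with $(\alpha+\beta)/2$ in place of $\beta$. For each large $N$ we obtain $\psi_N$ with $\psi_N(g)\le C|g|^2$ and with $\psi_N\ge N$ outside a finite set. For $j_0$ large, $\sum_{j\ge j_0}2^{-j}\psi_{4^j}$ is then finite, conditionally negative definite and proper.
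\end{proof}

\section{Equivariant Compression}\label{sec-compression}

\subsection{From Percolations to Invariant Walls.}

\begin{lemma}\label{lem-walls}
Let $\tau_n$ be two-point functions of invariant percolations on $\cG$. Suppose that $C,t_n>0$ satisfy $1-\tau_n(o,s)\le Ct_n$ for all $n$ and all $s\in S$. Then a subsequence of $(1-\tau_n(o,\cdot))/t_n$ converges pointwise to a wall function. In particular, $1-\tau(o,\cdot)$ is a wall function for every invariant percolation.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of subsets of $\Gamma$ other than $\emptyset$ and $\Gamma$. With the product topology it is locally compact and second countable. The set $K_{g,h}$ of all $A$ containing exactly one of $g,h$ is compact and open, and these sets cover $\Omega$.

In the $n$th percolation, select each cluster by an independent fair coin, and let $A_n$ be the union of the selected clusters. Its law is $\Gamma$-invariant. Let $\mu_n$ be $2/t_n$ times the restriction of this law to $\Omega$. Since $1-\tau_n$ satisfies the triangle inequality,
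\[
\mu_n(K_{g,h})=\frac{1-\tau_n(g,h)}{t_n}\le C|g^{-1}h|.
\]
So the $\mu_n$ are uniformly bounded on each compact set, and a subsequence converges vaguely to a $\Gamma$-invariant Radon measure $\mu$. The indicator of $K_{g,h}$ is continuous with compact support, so $\mu_n(K_{g,h})\to\mu(K_{g,h})$ along this subsequence. The image of $\mu$ under $A\mapsto\{A,\Gamma\setminus A\}$ is the required invariant measure on walls. The last assertion is the case of a constant sequence.
\end{proof}

\begin{theorem}[\textbf{Wall Growth and Two-Sided Decay}]\label{thm-walls}
Let $\varphi\colon[0,\infty)\to[0,\infty)$ vanish exactly at $0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some wall function satisfies $w(g)\ge\varphi(|g|)$ for all $g$.
\item[(ii)] There is $C>0$ such that, for each $\alpha<1$, there are $b,\gamma>0$ with $b\le C\gamma$ and an invariant percolation on $\cG$ with $\E[\deg_\omega(o)]>\alpha\deg(o)$ and
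\[
\e^{-b|g|}\le\tau(o,g)\le\e^{-\gamma\varphi(|g|)}\qquad\text{for all }g.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[Corollary 3.8]{MR23}. Assume (ii), and take $\tau_n,b_n,\gamma_n$ corresponding to a sequence $\alpha_n\to1$. For $s\in S$ we have $\e^{-\gamma_n\varphi(1)}\ge\tau_n(o,s)\to1$, so $\gamma_n\to0$. Also $1-\tau_n(o,s)\le b_n\le C\gamma_n$. Lemma \ref{lem-walls} with $t_n=\gamma_n$ gives a wall function with
\[
w(g)\ge\lim_{n\to\infty}\frac{1-\e^{-\gamma_n\varphi(|g|)}}{\gamma_n}=\varphi(|g|).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-exponents}.}
Denote the two lower limits by $\ell_1$ and $\ell_2$.

\emph{The $L^1$ exponent.} Let $0<a<\alpha_1^\#(\Gamma)$. By (W1), some wall function satisfies $w(g)\ge c|g|^a$ with $c>0$. Applying (W2) with $t=\eps/w_S$ gives $L(1,\eps)=O(\eps^{-1/a})$ as $\eps\to0$. Hence $\ell_1\ge a$.

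Conversely, let $0<a<b<\ell_1$. There is $j_0$ such that $L(1,2^{-bj})\le2^j$ for all $j\ge j_0$. Let $\tau_j$ be the two-point function of a percolation witnessing this. Since $1-\tau_j(o,g)\le2^{-bj}|g|$, the series
\[
w(g)=\one_{\Gamma\setminus\{o\}}(g)+\sum_{j\ge j_0}2^{aj}\big(1-\tau_j(o,g)\big)
\]
converges. It is a wall function by Lemma \ref{lem-walls} and (W1); the first term comes from the empty percolation. If $2^j\le|g|<2^{j+1}$ with $j\ge j_0$, then $w(g)\ge2^{aj-1}\ge2^{-a-1}|g|^a$. The finitely many remaining $g\neq o$ have $w(g)\ge1$. Hence $\alpha_1^\#(\Gamma)\ge a$.

\emph{The Hilbert exponent.} Let $0<a<\alpha_2^\#(\Gamma)$. After rescaling the action, $\rho(g)=|g|^{2a}$ satisfies condition (i) of Theorem \ref{thm-main}. Since $\overline\rho(\bg)\ge|\bg|^{2a}/N$, condition (ii) gives $L(N,\eps_0)=O(N^{1/(2a)})$. Hence $\ell_2\ge a$.

Conversely, let $0<a<b<\ell_2$, so that $L(N,\eps_0)\le N^{1/(2b)}$ for large $N$. Apply Lemma \ref{lem-scale} with $\alpha=1-\eps_0$ and $\beta=\frac12$. We get $\psi_N$ with $\psi_N(g)\le C|g|^2$ for all $g$, and $\psi_N(g)\ge N$ when $|g|^{2b}\ge N$. For $j_0$ large,
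\[
\psi=\one_{\Gamma\setminus\{o\}}+\sum_{j\ge j_0}2^{(a/b-1)j}\,\psi_{2^j}
\]
is finite and conditionally negative definite. If $2^j\le|g|^{2b}<2^{j+1}$ with $j\ge j_0$, then $\psi(g)\ge2^{ja/b}\ge\frac12|g|^{2a}$. Hence $\alpha_2^\#(\Gamma)\ge a$.\qed

\section{Bernoulli Percolation on Invariant Subgraphs}\label{sec-Bernoulli}

\subsection{Closest Points of Two Clusters.}
Let $\cH$ and $\tau_p$ be as in Theorem \ref{thm-Bernoulli}. Then $D_p=1-\tau_p$ is an invariant pseudometric on $\Gamma$. Since $\cH$ is connected and spanning, $D_p\to0$ pointwise as $p\to1$. The group acts on $\ell^1(\Gamma)$ by left translation.

\begin{lemma}\label{lem-closest}
For each $p\in(0,1)$ there are non-negative functions $m_p(x,y)\in\ell^1(\Gamma)$, indexed by $x,y\in\Gamma$, such that $m_p(gx,gy)=g\,m_p(x,y)$ and
\begin{gather}
D_q(x,y)\le\|m_p(x,y)\|_1\le D_p(x,y)\qquad\text{for all }q\in(p,1),\label{eq-norm}\\
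\|m_p(x,y)-m_p(x',y')\|_1\le2D_p(x,x')+2D_p(y,y').\label{eq-Lip}
\end{gather}
\end{lemma}

\begin{proof}
Give the edges independent uniform labels in $[0,1]$, independently of $\cH$. Let $\cH_p$ consist of the edges of $\cH$ with label at most $p$, and let $C_p(x)$ be the cluster of $x$ in $\cH_p$. If $C_p(x)\ne C_p(y)$, let $B(x,y)$ be the non-empty set of vertices of $C_p(x)$ that are closest to $C_p(y)$ in the graph metric of $\cH$. Let $U(x,y)$ be the uniform probability measure on $B(x,y)$ if the two clusters differ and $B(x,y)$ is finite. Otherwise let $U(x,y)=0$. Define $m_p(x,y)=\E[U(x,y)]$.

Equivariance and the upper bound in \eqref{eq-norm} are immediate. Given $\cH$, the function $U(x,y)$ depends only on the ordered pair of clusters. This proves \eqref{eq-Lip}.

For the lower bound, condition on $(\cH,\cH_p)$, and suppose that the clusters differ and $B(x,y)$ is infinite. Since degrees are bounded, $\cH$ contains infinitely many disjoint paths of a common length from $C_p(x)$ to $C_p(y)$. The edges of $\cH\setminus\cH_p$ belong to $\cH_q$ independently with probability $(q-p)/(1-p)$. So almost surely one of these paths lies in $\cH_q$. Thus $\|U(x,y)\|_1=1$ almost surely on the event that $x$ and $y$ are not connected in $\cH_q$.
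\end{proof}

\subsection{Proof of Theorem \ref{thm-Bernoulli}.}
(a) Distances in $\cH$ dominate those in $\cG$. So if $\pv(\cH)=1$ almost surely, then each $\tau_p(o,\cdot)$ with $p<1$ vanishes at infinity, by bounded convergence.

Now assume only this vanishing. Choose $p_n<1$ with $D_{p_n}(o,s)\le2^{-n}$ for all $s\in S$. Then $D=\sum_nD_{p_n}$ is finite, and $m=\sum_nm_{p_n}$ converges in $\ell^1(\Gamma)$ by \eqref{eq-norm}. For each $n$, \eqref{eq-norm} also shows that $\|m_{p_n}(o,g)\|_1\to1$ as $|g|\to\infty$. All terms are non-negative, so $\|m(o,g)\|_1\to\infty$. On the other hand, \eqref{eq-Lip} gives, for all $s,t,g\in\Gamma$,
\[
\|m(o,sgt)-s\,m(o,g)\|_1=\|m(o,sgt)-m(s,sg)\|_1\le2D(o,s)+2D(o,t).
\]
Put $\eta(g)=m(o,g)/\|m(o,g)\|_1$, with arbitrary values at the finitely many $g$ where $m(o,g)=0$. Then \eqref{eq-S} follows from the inequality
\[
\Big\|\frac u{\|u\|}-\frac v{\|v\|}\Big\|\le\frac{2\|u-v\|}{\|v\|}.
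\]

If $\Lambda$ centralizes an infinite subgroup $K$, take distinct $k_n\in K$. By \eqref{eq-S} with $s=h$ and $t=h^{-1}$, we have $\|\eta(k_n)-h\,\eta(k_n)\|_1\to0$ for each $h\in\Lambda$. Since $\Lambda$ acts freely on $\Gamma$, Reiter's criterion shows that $\Lambda$ is amenable.

\smallskip
(b) Let $K$ be an infinite normal subgroup with non-amenable centralizer $\Lambda$. By Reiter's criterion, there are a finite set $F\subset\Lambda$ and $A<\infty$ such that
\[
\|f\|_1\le A\sum_{h\in F}\|hf-f\|_1
\]
for all non-negative $f\in\ell^1(\Lambda)$. Summing over the cosets $\Lambda g$ extends this to all non-negative $f\in\ell^1(\Gamma)$.

For $k\in K$ and $h\in F$ we have $h\,m_p(o,k)=m_p(h,kh)$. By \eqref{eq-Lip}, this lies within $4D_p(o,h)$ of $m_p(o,k)$. So \eqref{eq-norm} gives, for all $q\in(p,1)$ and $k\in K$,
\[
D_q(o,k)\le\|m_p(o,k)\|_1\le\delta_p:=4A\sum_{h\in F}D_p(o,h).
\]
Now fix $g\in\Gamma$. Since $K$ is normal, \eqref{eq-Lip} yields
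\[
\|k\,m_q(o,g)-m_q(o,g)\|_1\le2D_q(o,k)+2D_q(o,g^{-1}kg)\le4\delta_p.
\]
As $k\to\infty$ in $K$, the left side tends to $2\|m_q(o,g)\|_1$. By \eqref{eq-norm} again, $D_r(o,g)\le2\delta_p$ whenever $p<q<r<1$. This bound does not depend on $g$, and $\delta_p\to0$ as $p\to1$.\qed

\section{Examples and Outlook}\label{sec-examples}

\subsection{Complex Hyperbolic Lattices.}
For co-compact real hyperbolic lattices, exponential decay with large marginals is obtained in \cite[Theorem 1.4]{MR23} by cutting along hyperplanes. On complex hyperbolic space the standard wall distance grows only like the square root of the distance, see \cite{CD}. It yields the bound $\exp(-c\sqrt{|g|})$. Theorem \ref{thm-main} restores the exponential upper bound.

\begin{cor}[\textbf{Exponential Decay}]\label{cor-complex}
Let $\Gamma$ be a co-compact lattice in $\mathrm{SU}(n,1)$, or in a finite product of groups $\mathrm{SU}(n_j,1)$ and $\mathrm{SO}(n_j,1)$. There is $c>0$ such that, for each $\alpha\in(0,1)$, some invariant percolation on $\cG$ has marginals at least $\alpha$ and $\tau(o,g)\le\exp(-c(1-\alpha)^2|g|)$ for all $g$.
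\end{cor}

\begin{proof}
On a real or complex hyperbolic space, $\log\cosh d$ is a conditionally negative definite kernel \cite{FH}; see also \cite[Section 2.11]{BHV}. Choose a point $x_j$ in the hyperbolic space of each factor, and put $\psi_0(g)=\sum_j\log\cosh d(x_j,gx_j)$. By the Milnor--Schwarz lemma, $\psi_0(g)\ge a|g|-b$ for some $a,b>0$. Apply Theorem \ref{thm-main} with $\rho(g)=a|g|$, $\psi=\psi_0+b\,\one_{\Gamma\setminus\{o\}}$ and $N=1$.
\end{proof}

\subsection{Optimality.}\label{sec-optimal}
\emph{The dependence on $\psi$.} On $\F_2$, the standard word length is conditionally negative definite. A bound $\tau(o,g)\le\e^{-f(|g|)}$ with $f(r)/r\to\infty$ would make the expected cluster size finite. By \cite[Theorem 1.1]{BLPS}, this is impossible when the marginals are close to $1$. So $\psi$ cannot be replaced by a superlinear function of $\psi$ in Corollary \ref{cor-Haagerup}(a).

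\emph{The dependence on $\alpha$.} On $\Z$, take $\psi(n)=n^2$. Marginals at least $\alpha$ force $\tau(0,n)\ge\frac12$ for $n=\lfloor1/(2(1-\alpha))\rfloor$. So a bound $\tau\le\e^{-t\psi}$ requires $t=O((1-\alpha)^2)$ as $\alpha\to1$.

\emph{The hypotheses in (iii).} One cannot allow $\beta=\alpha$: on any group, one may open all edges with probability $\alpha$ and none otherwise. Nor can $N$ be kept bounded. If $\Gamma$ has the Haagerup property, then for finitely many $N$ the requirement in (iii) holds for every $\rho$ once $R$ is large, whereas \eqref{eq-quadratic} restricts the functions $\rho$ in (i).

\subsection{Open Questions.}
Our characterizations cover $p=1$ and $p=2$, and Theorem \ref{thm-Bernoulli} gives only a necessary condition. We do not know the answers to the following.

\begin{question}
Is there a percolation formula for $\alpha_p^\#(\Gamma)$ when $1<p<2$?
\end{question}

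\begin{question}
Does every hyperbolic group with the Haagerup property have an invariant random connected spanning subgraph with $\pv=1$ almost surely?
\end{question}

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Stat. Phys.} \textbf{36} (1984).

\bibitem{BHH} B. Barak, M. Hardt, I. Haviv, A. Rao, O. Regev and D. Steurer, Rounding parallel repetitions of unique games, \emph{Proc. 49th FOCS} (2008).

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} \textbf{9} (1999).

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, American Mathematical Society, 2008.

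\bibitem{CD} I. Chatterji and C. Dru\c{t}u, Median geometry for spaces with measured walls and for groups, arXiv:1708.00254.

\bibitem{CDH} I. Chatterji, C. Dru\c{t}u and F. Haglund, Kazhdan and Haagerup properties from the median viewpoint, \emph{Adv. Math.} \textbf{225} (2010).

\bibitem{CSV} Y. Cornulier, Y. Stalder and A. Valette, Proper actions of wreath products and generalizations, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012).

\bibitem{DK} C. Dombry and Z. Kabluchko, Random tessellations associated with max-stable random fields, \emph{Bernoulli} \textbf{24} (2018).

\bibitem{FH} J. Faraut and K. Harzallah, Distances hilbertiennes invariantes sur un espace homog\`ene, \emph{Ann. Inst. Fourier} \textbf{24} (1974).

\bibitem{GT} D. Gaboriau and R. Tucker-Drob, Approximations of standard equivalence relations and Bernoulli percolation at $p_u$, \emph{C. R. Math.} \textbf{354} (2016).

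\bibitem{HP} O. H\"aggstr\"om and Y. Peres, Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously, \emph{Probab. Theory Related Fields} \textbf{113} (1999).

\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan, Stationary max-stable fields associated to negative definite functions, \emph{Ann. Probab.} \textbf{37} (2009).

\bibitem{Ka} N. J. Kalton, Banach spaces embedding into $L_0$, \emph{Israel J. Math.} \textbf{52} (1985).

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{MR23} C. Mukherjee and K. Recke, Haagerup property and group-invariant percolation, arXiv:2303.17429.

\bibitem{MR24} C. Mukherjee and K. Recke, Coarse embeddability, $L^1$-compression and percolations on general graphs, arXiv:2406.04222.

\bibitem{Pe} Y. Peres, Percolation on nonamenable products at the uniqueness threshold, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{36} (2000).

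\bibitem{St} S. A. Stoev, On the ergodicity and mixing of max-stable processes, \emph{Stochastic Process. Appl.} \textbf{118} (2008).

\end{thebibliography}

\end{document}
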